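# Approximating the Fréchet distance in near-linear time: a singly exponential factor and an unconditional lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Wang and Zhang recently approximated the Fréchet distance in $\mathbb R^d$ in time $O(n^{1+\varepsilon})$, within a factor doubly exponential in $1/\varepsilon$. We remove one exponential and obtain the factor $(1/\varepsilon)^{O(1/\varepsilon)}$. For the discrete distance we also obtain a singly exponential factor in every metric space. In general metric spaces we prove, unconditionally, that the factor must grow as $\varepsilon\to0$: every $\alpha$-approximation needs $n^{1+\Omega(1/\alpha^2)}$ distance queries.

## 1. Introduction

A *coupling* of integer intervals $[a,b]$ and $[c,d]$ is a sequence of *cells* from $(a,c)$ to $(b,d)$ in which each step increases one or both coordinates by one. If the intervals index points, its *cost* is the largest distance between coupled points. The discrete Fréchet distance is the minimum cost of a coupling. The continuous Fréchet distance of polygonal curves uses continuous monotone matchings instead.

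Throughout, $P$ and $Q$ have at most $n\ge2$ vertices, and $\Delta$ is their distance. An $\alpha$-approximation outputs a number in $[\Delta,\alpha\Delta]$.

### Previous results

Alt and Godau [AG] compute $\Delta$ in near-quadratic time. Shahbaz's thesis [S] records two open problems: find a subquadratic algorithm, and prove a lower bound beyond $\Omega(n\log n)$. The main strongly subquadratic approximations now known are:

| Authors | Factor | Time | Setting |
|---|---|---|---|
| Cheng, Huang, Zhang [CHZ] | $7+\eta$ | $\tilde O(n^{1.99})$ | $\mathbb R^d$ |
| Liu, Wang [LW] | $5+\eta$ | $\tilde O(n^{17/9})$ | $\mathbb R^d$ |
| van der Horst, Ophelders [HO] | $3+\eta$ | $\tilde O(n^{5/3})$ | metric spaces |
| Katz [K] | $2^{O(1/\varepsilon)}$ | $\tilde O(n^{3/2+\varepsilon})$ | $\mathbb R^d$, discrete |
| Huang, Wang, Zhang [HWZ] | $\exp\exp O(\frac1\varepsilon\log\frac1\varepsilon)$ | $O(n^{1+\varepsilon})$ | $\mathbb R^d$ |

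Under the Orthogonal Vectors hypothesis, factors below 3 require essentially quadratic time [B, BOS]. I know of no earlier lower bound $n^{1+\Omega(1)}$ for any factor above 3.

### New results

**Theorem 1.** For every fixed $\varepsilon\in(0,\frac12]$, a deterministic $O(n^{1+\varepsilon})$-time algorithm approximates

- **(a)** the continuous and the discrete Fréchet distance in $\mathbb R^d$, for fixed $d$, within a factor $\exp O(\frac1\varepsilon\log\frac1\varepsilon)$ that is independent of $d$;
- **(b)** the discrete Fréchet distance in any metric space, given a constant-time distance oracle, within a factor $\exp O(\frac1{\varepsilon^2}\log\frac1\varepsilon)$.

**Theorem 2.** There is a constant $c>0$ such that the following holds for all $\alpha\ge1$ and $n\ge2^{\alpha^2/c}$. Every randomized algorithm that $\alpha$-approximates the discrete Fréchet distance in arbitrary metric spaces, with probability at least $2/3$, makes at least $c\,n^{1+c/\alpha^2}/\alpha^2$ distance queries on some input.

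So in general metric spaces, time $O(n^{1+\varepsilon})$ forces a factor $\Omega(\varepsilon^{-1/2})$, and no constant factor is achievable in time $n^{1+o(1)}$.

The two bounds do not match, and Theorem 2 does not apply in fixed dimension. The constant in the running time of Theorem 1 is doubly exponential in $1/\varepsilon$. We use the real RAM, with the floor function in the continuous case.

### Method

The recent algorithms replace a piece of one curve by a similar piece of the other, called a *surrogate* [CHZ]. They then reuse precomputed comparisons of a curve with itself. In a recursion, an approximate routine is used twice in succession: to find the surrogate, and to compare at the enlarged threshold. The two factors multiply, so the factor is roughly squared at every scale.

Our main idea is to change the metric at every scale. The new distance between two positions is at least $M$ times the cost of the best surrogate for their surroundings. This increases the optimum by a factor of at most $M$, but the surrogate's error is now only an $O(1/M)$ fraction of the threshold. Over $k$ scales, with $M=\Theta(k)$, we lose $M^{O(k)}$ and nothing is squared.

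The new distance satisfies the triangle inequality because we first reduce to matchings with speed limits, a variant of the problem in [S, Ch. 3]. Our reachability tables adapt those of [AG] and the free-space map of [S, Ch. 5]. The cursor search for surrogates comes from [HO, HWZ, K], and the recursive use of self-comparisons from [HWZ]. Keeping intermediate estimates metric is a theme in work on edit distance [AO].

## 2. Imposing speed limits

Fix a decision threshold $\delta>0$ and an integer $k\ge2$. Put
$$M=12k,\quad R=2(12M)^k,\quad \mu=\lceil n^{1/(k^2R)}\rceil,\quad \lambda=100\mu,\quad \Lambda=\lambda^R .$$
Then $n^{1/k^2}\le\Lambda\le200^Rn^{1/k^2}$. In particular, $R$ and $\log n$ are both $\Lambda^{O(1)}$.

A *clocked sequence* is a sequence of points whose positions are partitioned into nonempty finite intervals called *ticks*, numbered consecutively. Let $\theta(u)$ be the tick number of position $u$, and write $\|u-u'\|=|\theta(u)-\theta(u')|$. The *span* of an interval $[a,b]$ is $\|a-b\|$. A coupling has *slope at most $S$* if any two of its cells $(u,v),(u',v')$ satisfy
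$$\|v-v'\|+1\le S(\|u-u'\|+1),\qquad \|u-u'\|+1\le S(\|v-v'\|+1).$$

**Lemma 3.** In time $2^{O(kR)}n^{1+O(1/k)}$ we can compute a number $\rho$ and implicit representations of clocked sequences $\tilde P,\tilde Q$, each with at most $n$ ticks, such that:

1. If $\Delta\le\delta$, then $\tilde P,\tilde Q$ have a coupling of cost at most $\rho$ and slope at most $\lambda$.
2. If they have a coupling of cost $r$, then $\Delta\le r+\rho$.
3. A tick has $O(R)$ positions within distance $R\rho$ of a given point, and these can be listed in time $O(R)$.
4. Given $\tau$ and two intervals of span $O(\Lambda)$, a $\Lambda^{O(1)}$-time test accepts if they have a coupling of cost at most $\tau\rho$, and rejects if they have none of cost at most $(\tau+1)\rho$.

Here $\rho=O(k^2R)\,\delta$ in case (a) of Theorem 1, and $\rho=(kR)^{O(k)}\delta$ in case (b).

*Proof.* On each curve we choose vertex sets $Z_0,\dots,Z_h$ of *cuts*. The cuts in $Z_i$ divide the parameter domain into half-open *level-$i$ parts*. The weight of a parameter interval is
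$$w(I)=\sum_i\mu^{i-h}|Z_i\cap I|.$$
Suppose that a matching of cost at most $\delta$ matches an interval $I$ of one curve to an interval $I'$ of the other. We will ensure
$$w(I)\le2\mu\,w(I')+8.\tag{1}$$
Write $z_i$ for the number of level-$i$ cuts in $I'$.

*Cuts in case (a).* Let $h=k^2R$ and $r_i=2i\delta$. The *error* of an interval is the least Fréchet distance from its subcurve to a point (discrete case) or to a segment (continuous case). The error does not increase when we pass to a subinterval.

Trying a grid of $O(h)^{2d}$ candidate points or segments gives a test that accepts error at most $r_i$ and rejects error above $r_i+\delta$. Each candidate takes linear time. From a cut $c$, use doubling and binary search, as in [AHMW], to find the next cut $c'$: the test accepts $[c,c')$ and rejects $[c,c'+1)$. Stop when the rest of the curve is accepted.

Every level-$i$ part has error at most $r_i+\delta$, and every interval containing three level-$i$ cuts has error above $r_i$. For $i\ge1$, transporting the level-$(i-1)$ parts of $I'$ through the matching covers $I$ by at most $z_{i-1}+1$ intervals of error at most $r_i$. Hence $|Z_i\cap I|\le2(z_{i-1}+1)$. Level 0 has total weight at most $n\mu^{-h}\le1$. Summing gives (1).

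*Cuts in case (b).* Now the error of an interval is its diameter. Put
$$g=kR,\quad h=(k+1)g,\quad b=\mu^g,\quad \eta=\lceil\log_2g\rceil/g,\quad r_i=(4\delta/\eta)(1+\eta)^i .$$
Then $4/\eta\le(1+\eta)^g\le g^2$.

At level $i$, greedily divide the sequence into maximal runs that stay within $\eta r_i/4$ of their first vertex, the *leader*. Then greedily form maximal parts of at most $b$ runs whose leaders are pairwise within $r_i$. This takes time $O(nb)$, and each part has diameter at most $(1+\eta/2)r_i$.

Since $(1+\eta/2)r_{i-1}+2\delta\le r_i$, for each $i\ge1$ we can cover $I$ by at most $z_{i-1}+1$ intervals of diameter at most $r_i$. Each of them contains at most one level-$i$ cut caused by the distance condition.

For $i>g$, use the cover with index $i-g$. Its intervals have diameter at most $\eta r_i/4$, so $I$ contains at most $z_{i-g-1}+1$ level-$i$ leaders. Thus at most $1+(z_{i-g-1}+1)/b$ cuts in $I$ are caused by the size limit. Altogether,
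$$|Z_i\cap I|\le z_{i-1}+z_{i-g-1}/b+3 .$$
The levels $i\le g$ have total weight at most $2n\mu^{g-h}\le2$. Summing gives (1).

*Ticks.* In both cases, let the ticks of a curve be the maximal intervals on which $\lfloor w([1,x])\rfloor$ is constant. Each tick lies in a level-$h$ part, so it has error at most $\rho_0=2r_h$. Put $\rho=3(\delta+4\rho_0)$.

A vertex has weight below 2. So an interval $I$ of span $s$ satisfies $s\le w(I)+1$ and $w(I)\le2s+3$. By (1), matched intervals of spans $s,s'$ satisfy
$$s+1\le2\mu(2s'+3)+10\le11\mu(s'+1).\tag{2}$$

In the discrete case, replace each tick by its first vertex. This moves points by at most $2\rho_0$. Property 1 follows from (2), and the others are immediate.

In the continuous case, replace each tick by its chord. This moves each curve by at most $2\rho_0$ in Fréchet distance. Implicitly divide each chord into the fewest equal steps of length at most $\rho/3$. The starting points of these steps form the new tick, and the final vertex of the curve joins the last tick. A chord with more than one step has steps of length at least $\rho/6$, which gives property 3.

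Rounding a continuous matching down to subdivision points gives a coupling and adds at most $2\rho/3$ to the cost. Conversely, a coupling interpolates to a continuous matching of the same cost. This gives property 2 and, with the decision algorithm of [AG], property 4. Finally, passing from an original point to its subdivision point changes the tick number by at most one. So (2) gives slope at most $99\mu$, which proves property 1. ∎

## 3. A hierarchy of metrics

Extend $\tilde P$ and $\tilde Q$ in both directions by infinitely many copies of their endpoints, one per tick. From now on a *position* belongs to either sequence, and an *interval* lies within one sequence. Couplings may join two intervals of the same sequence. All thresholds $\tau$ are nonnegative integers.

For a pseudometric $D$ on positions, a *$(D,\tau)$-coupling* is a coupling of slope at most $\lambda^\tau$ with $D\le\tau$ on every cell.

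**Lemma 4.**

- **(a)** Transposes and consecutive subsequences of $(D,\tau)$-couplings are $(D,\tau)$-couplings.
- **(b)** The relational composition of a $(D,\tau)$-coupling of $K,K'$ and a $(D,\tau')$-coupling of $K',K''$ contains a $(D,\tau+\tau')$-coupling of $K,K''$.
- **(c)** Let $\tau<R$, and let $C_1,\dots,C_m$ be $(D,\tau)$-couplings, each starting at the last cell of the previous one. If $C_2,\dots,C_{m-1}$ have span at least $\Lambda$ in the first coordinate, the concatenation is a $(D,\tau+1)$-coupling.
- **(d)** Fix $K$ and a target sequence. The set of pairs $(s,e)$ such that $K$ and $[s,e]$ have a $(D,\tau)$-coupling is closed under coordinatewise minimum and maximum.

*Proof.* Part (a) is immediate.

(b) Maintain cells $(u,v)$ and $(v,w)$ of the two couplings. If the next step of either leaves $v$ fixed, take that step. Otherwise take the next step of both. The pairs $(u,w)$, with repetitions removed, form a coupling. Distance bounds add and slope bounds multiply.

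(c) Each interior $C_i$ has span at least 1 in both coordinates. So a stretch from $(u,v)$ to $(u',v')$ that runs through $m'$ of the couplings has $m'\le\min(\|u-u'\|,\|v-v'\|)+2$. Summing the slope inequalities gives
$$\|v-v'\|+1\le\lambda^\tau(\|u-u'\|+m')\le2\lambda^\tau(\|u-u'\|+1).$$
The other inequality is symmetric.

(d) Describe a coupling by the interval $[p(u),q(u)]$ coupled with each $u$. The coupling conditions are $p(u)\le q(u)\le p(u+1)\le q(u)+1$. The slope conditions are upper bounds on $\theta(q(u'))-\theta(p(u))$ for $u\le u'$, and lower bounds on $\theta(p(u'))-\theta(q(u))$ for $u<u'$. Such difference constraints survive pointwise minimum and maximum, and $\theta$ commutes with both operations. Every cell of the resulting coupling belongs to one of the two original couplings. ∎

Put $B=\Lambda\lceil n^{1/k}\rceil$ and $L_j=\Lambda B^j$. For a scale $L$, define the *window*
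$$N_L(x,\tau)=\{u:\ \lambda^\tau(\|u-x\|+L)\le\Lambda L\}.$$
Call a cell $(u,v)$ *$(L,\tau)$-near* $(x,y)$ if $u$ lies on the sequence of $x$, $v$ lies on the sequence of $y$, and
$$\|v-y\|+L\le\lambda^\tau(\|u-x\|+L).$$
These definitions give the following rule.

> **(∗)** If $u\in N_L(x,a+b)$ and $(u,v)$ is $(L,a)$-near $(x,y)$, then $v\in N_L(y,b)$. If moreover $(v,w)$ is $(L,b)$-near $(y,z)$, then $(u,w)$ is $(L,a+b)$-near $(x,z)$.

Let $D_0(x,y)=\lceil\operatorname{dist}(x,y)/\rho\rceil$. For $j=1,\dots,k$ define:

- $U_j(x,y)$ is the least $\tau$ for which $N_{L_{j-1}}(x,\tau)$ has a $(D_{j-1},\tau)$-coupling with some interval, all of whose cells are $(L_{j-1},\tau)$-near $(x,y)$.
- $W_j(x,y)$ is the least $\tau$ for which there is a nondecreasing map $\omega$ on $N_{L_j}(x,\tau)$ such that every $(t,\omega(t))$ is $(L_j,\tau)$-near $(x,y)$ and satisfies $U_j(t,\omega(t))\le\tau$.
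- $D_j(x,y)=\max\{D_{j-1}(x,y),\ M\,W_j(x,y),\ M\,W_j(y,x)\}$.

The conditions persist when $\tau$ increases. We regard them as true when the window is empty, so all values are finite.

**Lemma 5.**

- **(a)** $U_j$ and $W_j$ vanish on the diagonal and satisfy the directed triangle inequality. Hence $D_j$ is a pseudometric.
- **(b)** If $\|x-x'\|\le2L_{j-1}$, then $U_j(x,x')\le1$. If $\|x-x'\|\le2L_j$, then $W_j(x,x')\le1$.
- **(c)** If $\Delta\le\delta$, then the original finite sequences $\tilde P,\tilde Q$ have a $(D_k,M^k)$-coupling.

*Proof.* The identity coupling and the identity map prove the diagonal claims and (b).

For (a), use induction on $j$. Let $U_j(x,y)=a$ and $U_j(y,z)=b$. Restrict the first coupling to $N_{L_{j-1}}(x,a+b)$. By (∗), its image lies in the domain of the second coupling. Restrict the second coupling to this image and compose. Lemma 4(b) and (∗) give $U_j(x,z)\le a+b$. For $W_j$, compose the two maps and use (∗) together with the inequality for $U_j$.

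For (c), extend the coupling of Lemma 3(1) diagonally in both directions. This gives an infinite $(D_0,1)$-coupling $C$. Suppose $C$ is a $(D_{j-1},\tau)$-coupling. By the slope bound, each of its cells is $(L,\tau)$-near every other cell, for every $L\ge1$.

So restrictions of $C$ witness $U_j\le\tau$ on all cells of $C$. Mapping each position to its first partner in $C$ then witnesses $W_j\le\tau$. The same holds for the transpose, so $C$ is a $(D_j,M\tau)$-coupling. ∎

## 4. Tables

A *table* is a finite set of pairs $(s,e)$ of positions on one sequence that is closed under coordinatewise minimum and maximum. We call $s$ a *start* and $e$ an *end*. We store the sorted starts, the sorted ends, and the least and greatest partner, $\mathrm{lo}(s)$ and $\mathrm{hi}(s)$, of each start. Both functions are nondecreasing.

This determines the table: a start $s$ and an end $e$ are paired exactly when $\mathrm{lo}(s)\le e\le\mathrm{hi}(s)$. Indeed, choose any pair $(s',e)$ in the table. If $s'\le s$, take its maximum with $(s,\mathrm{lo}(s))$. Otherwise take its minimum with $(s,\mathrm{hi}(s))$.

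The following operations take near-linear time in the size of the representations.

- **Closure of a union.** The smallest table containing given tables $T_i$ has all their starts and ends, with $\mathrm{lo}(s)=\min_{i,\,s'\ge s}\mathrm{lo}_i(s')$ and $\mathrm{hi}(s)=\max_{i,\,s'\le s}\mathrm{hi}_i(s')$. These extreme pairs are forced by closure, and nondecreasing bounds always define a table.
- **Product.** The relational composition of $T$ and $T'$ is a table. Let $Z$ be the set of ends of $T$ that are starts of $T'$. A start $s$ survives if $Z\cap[\mathrm{lo}(s),\mathrm{hi}(s)]$ is nonempty. If $z^-,z^+$ are the extremes of that set, the new bounds are $\mathrm{lo}'(z^-)$ and $\mathrm{hi}'(z^+)$. An end of $T'$ survives if it lies in $[\mathrm{lo}'(z),\mathrm{hi}'(z)]$ for some $z\in Z$.
- **Restriction to $Y\times Y$.** This is a product with two identity relations.

## 5. The algorithm

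### 5.1 Specification

Let $\mathcal R_j(K,\tau)$ be the set of pairs $(s,e)$ for which $K$ and $[s,e]$ have a $(D_j,\tau)$-coupling.

Define error functions as follows. Let $E_0(\tau)=\tau+1$. For $j\ge1$, write $E=E_{j-1}$ and set
$$\kappa=\lfloor\tau/M\rfloor+3,\qquad \sigma=E(\kappa)+2,\qquad \gamma=E(\sigma),$$
$$E_j(\tau)=1+\max\{M(\sigma+2),\ E(\tau+\gamma)+\gamma\}.\tag{3}$$
Each $E_j$ is nondecreasing and satisfies $E_j(\tau)>\tau$.

**Lemma 6.** For $0\le j\le k$ we have $E_j(\tau)\le(1+j/k)\tau+(12M)^j$. In particular, $E_k(M^k)<R$.

*Proof.* Suppose $E(\tau)\le a\tau+c$ with $a\le2$ and $c\ge1$. Then $\sigma\le a\tau/M+9c$ and $\gamma\le4\tau/M+19c$. Therefore
$$M(\sigma+2)\le a\tau+11Mc,\qquad E(\tau+\gamma)+\gamma\le(a+12/M)\tau+58c.$$
Since $12/M=1/k$, the claim follows by induction. ∎

The procedure $\mathrm{Table}_j(K,Y,\tau)$ takes an interval $K$ of span at most $\Lambda L_j$, an interval $Y$, and a threshold with $E_j(\tau)<R$. It returns a table $T\subseteq Y\times Y$ with
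$$\mathcal R_j(K,\tau)\cap(Y\times Y)\ \subseteq\ T\ \subseteq\ \mathcal R_j(K,E_j(\tau)).\tag{4}$$
We call the first inclusion *completeness* and the second *soundness*. By Lemma 3(3), $T$ has $O(R)$ starts and ends per tick of $Y$.

The recursive calls use the thresholds $\kappa$, $\sigma$ and $\tau+\gamma$. By (3), their $E$-values are below $R$, so these calls are permitted.

### 5.2 Level 0

Cut $K$ at the first positions of ticks in its interior. This gives points $u_0,\dots,u_m$, including the endpoints of $K$. Accept a pair $(s,e)\in Y\times Y$ if there are positions $s=v_0\le\dots\le v_m=e$ such that:

- $D_0(u_i,v_i)\le\tau$ and $\|v_{i+1}-v_i\|<2\lambda^\tau$ for all applicable $i$;
- the test of Lemma 3(4) accepts each pair $[u_i,u_{i+1}]$, $[v_i,v_{i+1}]$;
- no tick contains more than $\lambda^\tau$ of $v_1,\dots,v_{m-1}$.

For each start $s$, dynamic programming with a counter for the last condition finds all accepted pairs in time $\Lambda^{O(1)}$. Return their closure.

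Every $(D_0,\tau)$-coupling yields such a sequence. Conversely, such a sequence yields a coupling with $D_0\le\tau+1$. Consider two of its cells whose pieces have indices differing by $r$. Then
$$r-1\le\|u-u'\|\le r+1,\qquad \|v-v'\|+1\le2\lambda^\tau(r+1),\qquad r\le\lambda^\tau(\|v-v'\|+1).$$
So the slope is at most $4\lambda^\tau\le\lambda^{\tau+1}$. With Lemma 4(d), this proves (4) for $j=0$.

### 5.3 Level $j\ge1$

Write $\ell=L_{j-1}$ and $L=L_j$, so that $\Lambda\ell\le L$. An *$\ell$-grid point* is the first position of a tick whose number is divisible by $\ell$. Define $L$-grid points in the same way. Let $V(y)=\{v:\|v-y\|\le\Lambda\ell\}$.

**The local test for $(x,y)$.** Let $[a,b]=N_\ell(x,\kappa)$. Compute $\mathrm{Table}_{j-1}([a,x],V(y),\kappa)$ and $\mathrm{Table}_{j-1}([x,b],V(y),\kappa)$. Accept if some $v$ with $\|v-y\|+\ell\le\lambda^\kappa\ell$ is an end of the first table and a start of the second.

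If $U_j(x,y)\le\kappa$, splitting its coupling at a cell $(x,v)$ shows that the test accepts.

If the test accepts, the two couplings concatenate to a $(D_{j-1},E(\kappa)+1)$-coupling. Each of its cells $(u,w)$ satisfies
$$\|w-y\|+\ell\le\lambda^{E(\kappa)}(\|u-x\|+1)+\lambda^\kappa\ell\le\lambda^{E(\kappa)+1}(\|u-x\|+\ell).$$
So acceptance implies $U_j(x,y)\le\sigma-1$.

**The cursor test for $L$-grid points $(x,y)$.** Let $t_1<t_2<\cdots$ be the $\ell$-grid points of $N_L(x,\kappa-1)$. The first of them is the first position of this window. A cursor runs through the $\ell$-grid points $s$ with $\|s-y\|\le\Lambda L$.

For each $t_i$ in order, advance the cursor zero or more steps, until $(t_i,s)$ is $(L,\kappa)$-near $(x,y)$ and passes the local test. Set $s_i=s$. The test fails if the cursor runs out. It performs $O(\Lambda B)$ local tests.

**Lemma 7.** If $W_j(x,y)\le\kappa-1$, the cursor test succeeds. If it succeeds, then $W_j(x,y)\le\sigma$, and $U_j(t_i,s_i)\le\sigma-1$ for all $i$.

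*Proof.* Let $\omega$ witness $W_j(x,y)\le\kappa-1$. Round $\omega(t_i)$ down to an $\ell$-grid point $s_i^*$. These points are nondecreasing and lie in the cursor's range. Each $(t_i,s_i^*)$ is $(L,\kappa)$-near $(x,y)$, and $U_j(t_i,s_i^*)\le\kappa$ by Lemma 5. By induction on $i$, the cursor stops at or before $s_i^*$.

Conversely, suppose the test succeeds. The local tests give $U_j(t_i,s_i)\le\sigma-1$. For $t$ in the window, let $t_i$ be the last grid point at or before $t$, and put $\omega(t)=s_i$. Lemma 5 gives $U_j(t,\omega(t))\le\sigma$. Also, $(t,\omega(t))$ is $(L,\kappa+1)$-near $(x,y)$, and $\kappa+1\le\sigma$. ∎

**Records.** A *record* is indexed by $(j,x,y,\tau)$, where the *corners* $x,y$ are $L$-grid points. It stores the results of the cursor tests for $(x,y)$ and for $(y,x)$. Put $Y_y=\{v\ge y:\|v-y\|\le2L\}$.

The record answers *piece queries*. A piece is an interval $K_0\subseteq[t,t^+]$ that starts before $t^+$. Here $t,t^+$ are consecutive $\ell$-grid points with $t\ge x$ and $\|t-x\|<L$. If either cursor test failed, the answer is the empty table. Otherwise $t=t_i$ for some $i$ in the cursor test for $(x,y)$, and we do the following.

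1. *Surrogate call.* Take any pair $(a',b')$ in $\mathrm{Table}_{j-1}(K_0,V(s_i),\sigma)$, and put $K'=[a',b']$.
2. *Self-call.* Return $\mathrm{Table}_{j-1}(K',Y_y,\tau+\gamma)$.

The table in step 1 is nonempty. Indeed, $U_j(t_i,s_i)\le\sigma<R$ and $K_0\subseteq N_\ell(t_i,\sigma)$, so the witnessing coupling restricts to $K_0$, with image in $V(s_i)$. By soundness, $K_0$ and $K'$ have a $(D_{j-1},\gamma)$-coupling. In particular, $K'$ has span at most $\Lambda\ell$.

**Lemma 8.** The answer is contained in $\mathcal R_j(K_0,E_j(\tau)-1)$. It contains every $(s,e)\in\mathcal R_j(K_0,\tau)$ with $s\ge y$ and $\|s-y\|<L$.

*Proof.* Let $(s,e)$ be in the answer. Composing through $K'$ gives a $(D_{j-1},E(\tau+\gamma)+\gamma)$-coupling of $K_0$ and $[s,e]$. Its cells $(u,v)$ lie within $2L$ ticks of $(x,y)$ in both coordinates. By Lemmas 5 and 7, both $W_j(u,v)$ and $W_j(v,u)$ are at most $\sigma+2$. The first claim now follows from (3).

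For the second claim, consider the first cell of a $(D_j,\tau)$-coupling of $K_0$ and $[s,e]$. It has $W_j\le\lfloor\tau/M\rfloor$ in both directions. By Lemma 5, both $W_j(x,y)$ and $W_j(y,x)$ are at most $\kappa-1$. So both cursor tests succeed.

The slope bound gives $\|e-s\|\le\Lambda\ell\le L$, so $s,e\in Y_y$. Since $D_{j-1}\le D_j$, composing through $K_0$ gives $(s,e)\in\mathcal R_{j-1}(K',\tau+\gamma)$. The self-call therefore reports this pair. ∎

A record is built the first time it is needed and is then kept. When building it, we also compute and store its answers for the $B$ full pieces $[t,t^+]$.

**The procedure $\mathrm{Table}_j(K,Y,\tau)$.**

1. Cut $K$ into pieces at its interior $\ell$-grid points. Consecutive pieces share an endpoint, and all pieces except possibly the first and last are full.
2. For each piece, let $x$ be its first position rounded down to the $L$-grid. Query the records $(j,x,y,\tau)$ for all $y$ obtained by rounding a position of $Y$ down to the $L$-grid. Take the closure of the union of the answers.
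3. Multiply these tables in order, and restrict the result to $Y\times Y$.

Completeness follows by splitting a coupling at the cuts and applying Lemma 8. Soundness follows from Lemmas 8, 4(d) and 4(c), since full pieces have span $\ell\ge\Lambda$. This proves (4).

### 5.4 Running time

*Calls.* Let $q_j\cdot(\operatorname{span}(Y)+L_j)$ bound the time of a level-$j$ call, excluding all construction of records. We have $q_0=\Lambda^{O(1)}$.

A call at level $j\ge1$ has $O(\Lambda B)$ pieces, and the answers for full pieces are stored. For each corner $y$, the at most two remaining pieces cause $O(1)$ calls at level $j-1$, with target span at most $2L_j$. Thus
$$q_j\le\Lambda^{O(1)}B+O(q_{j-1}),\qquad\text{so}\qquad q_j\le\Lambda^{O(k)}B .$$

*One record.* A level-$j$ record needs $O(\Lambda B)$ local tests and $B$ piece queries. Excluding the construction of other records, this takes time $\Lambda^{O(k)}B^2L_j$.

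*Number of records.* Let $n_j$ be the number of level-$j$ records built during one call $\mathrm{Table}_k(\tilde P,\tilde Q,M^k)$ on the original finite sequences. Since $L_k\ge n$, we have $n_k=O(1)$.

The calls made by a level-$j$ record stay within $O(\Lambda L_j)$ ticks of its corners. So all corners lie in a range of $O(\Lambda L_k)$ ticks on each sequence. Records at level $j-1$ are requested in two ways.

- *By local tests and surrogate calls.* A local test uses $O(\Lambda^2)$ records. All surrogate calls of one record for one $t_i$ together use $O(\Lambda)$ records. This gives $O(\Lambda^3B)\,n_j$ records.
- *By self-calls.* Here both corners lie on the same sequence, $O(\Lambda L_j)$ ticks apart. In total there are only $O(\Lambda L_k/L_{j-1})\cdot O(\Lambda B)\cdot R$ such indices.

Hence
$$n_{j-1}L_{j-1}\le O(\Lambda^3)\,(n_jL_j+BL_k),$$
which gives $n_jL_j\le\Lambda^{O(k)}BL_k$ for all $j$. The total time is
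$$\Lambda^{O(k)}B^3L_k=2^{O(kR)}\,n^{1+O(1/k)} .$$

### 5.5 Proof of Theorem 1

Accept $\delta$ if $\mathrm{Table}_k(\tilde P,\tilde Q,M^k)$ contains the pair of endpoints of $\tilde Q$. If $\Delta\le\delta$, we accept by Lemma 5(c). If we accept, then (4) and Lemma 6 give a coupling with $D_0<R$, so $\Delta\le(R+1)\rho$ by Lemma 3(2). This is a decision procedure with factor $k^{O(k)}$ in case (a) and $k^{O(k^2)}$ in case (b).

Given a $2^{O(n)}$-approximation of $\Delta$, binary search over powers of two finds a rejected value $\delta/2$ and an accepted value $\delta$ in $O(\log n)$ calls. This loses another factor 2. An initial estimate of zero is exact.

For the continuous distance, [CF] gives an $O(n)$-approximation in time $n\log^{O(1)}n$.

For the discrete distance, use the greedy coupling that always steps to the cheapest next cell. We recall the argument of [BM] that this is a $2^{O(n)}$-approximation, to confirm that it holds in every metric. Start with $S=\Delta$ and scan the edges of both curves by increasing length. As long as the next length is at most $2S$, add it to $S$. At the end $S\le3^{2n}\Delta$, and all remaining *long* edges exceed $2S$.

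By the triangle inequality, an optimal coupling crosses long edges on both curves simultaneously. So the clusters between long edges correspond, and any two points in corresponding clusters are within $S$. From such a pair, some step stays in corresponding clusters, while any step that leaves them costs more than $S$. The greedy coupling therefore has cost at most $S$.

Taking $k=\lceil C/\varepsilon\rceil$ for a sufficiently large constant $C$ proves Theorem 1. ∎

## 6. The lower bound

This section is independent of the algorithm and reuses its letters. Put $K=\lceil3\alpha\rceil+3$.

We build two curves with $D=n^{\Omega(1/K^2)}$ candidate matchings, and hide one defect in each. Compositions of candidate matchings are also cheap, so we must prevent them from bypassing the defects. We do this by making all short compositions pairwise disjoint.

### 6.1 Maps whose short words never cross

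**Lemma 9.** There is a constant $C$ such that, for $D\ge2$ and $n\ge D^{CK^2}$, there are real Möbius maps $g_1,\dots,g_D$ with the following properties. For all reduced words $w\ne w'$ of length at most $K$ in the $g_s^{\pm1}$:

1. on $[-n,2n]$, we have $|w(x)-x|\le n/100$, and the derivative of $w$ lies in $[1-1/K,\,1+1/K]$;
2. on $[0,n]$, we have $|w(x)-w'(x)|\ge100K$.

*Proof.* Consider the polynomial matrices
$$A=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad G_s=A^sBA^{-s}.$$
At $z=2$, the matrices $A$ and $B$ freely generate a free group [Sa]. So every nonempty reduced word in the $G_s^{\pm1}$ is a polynomial matrix different from $I$. It equals $I$ at $z=0$.

Put $H=(8D^2)^{2K}$. There are at most $H$ nonempty reduced words of length at most $2K$. Their entries are integer polynomials of degree at most $6K$, whose absolute coefficients sum to at most $H$.

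Set $z=H^{-3}$. In each nonzero entry of such a matrix minus $I$, the lowest-order term dominates the rest. Hence each word becomes a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\neq I$ of determinant 1, with entries within $H^{-2}$ of those of $I$. The displacement of its Möbius map is
$$\frac{ax+b}{cx+d}-x=\frac{-cx^2+(a-d)x+b}{cx+d}.$$
On $[-1,2]$, this has absolute value at most $10H^{-2}$, and the derivative of the map is within $10H^{-2}$ of 1.

Each numerator is a nonzero polynomial with coefficients in $H^{-18K}\mathbb Z$. Together the numerators have at most $2H$ complex roots. So $[0,1]$ contains an interval $J$ of length $\eta=1/(9H)$ at distance at least $\eta$ from all of them. On $J$, every displacement has absolute value at least $H^{-18K}\eta^2/2$.

Conjugate by the increasing affine map from $J$ onto $[0,n]$. Property 1 follows. If $C$ is large enough, every nonempty reduced word of length at most $2K$ now moves every point of $[0,n]$ by at least $200K$. Apply this to $(w')^{-1}w$. Since $(w')^{-1}$ is 2-Lipschitz on $[-n,2n]$, property 2 follows. ∎

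### 6.2 The instances

Take $D=\lfloor n^{1/(CK^2)}\rfloor$. The curves are $P=(p_0,\dots,p_n)$ and $Q=(q_0,\dots,q_n)$; using $n+1$ vertices affects only constants. Form a graph on their vertices and one more vertex $o$, with these edges:

- an edge of length 1 between consecutive vertices of each curve;
- an edge of length 1 from $o$ to every vertex with index at most $0.1n$ or at least $0.9n$;
- an edge $p_iq_j$ of length 2, *labelled* $s$, whenever $|j-g_s(i)|\le1$.

A *slot* is a multiple of $10K$ in $[0.4n,0.6n]$. There are $m=\Omega(n/K)$ slots. A *defect* $(s,a)$ at slot $a$ deletes all edges $p_iq_j$ labelled $s$ with $|i-a|\le2K$. The metric is the minimum of $K$ and the graph distance after the deletions.

A path avoiding $o$ spells a word. An edge labelled $s$ contributes $g_s$ when traversed from $P$ to $Q$, and $g_s^{-1}$ in the other direction. Suppose the path has length below $K$, runs from index $i$ to index $j$, and has reduced word $w$. Then
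$$|j-w(i)|<2K.\tag{5}$$
Indeed, each edge deviates from its map by at most its length, where an unlabelled edge has the identity map. The remaining suffix of the word is 2-Lipschitz.

By (5) and Lemma 9(1), no path of length below $K$ joins $o$ to a vertex with index in $[0.3n,0.7n]$.

**Lemma 10.** If some label has no defect, then $\Delta\le3$. If every label has a defect, then $\Delta=K$.

*Proof.* Suppose label $s$ has no defect. For $0.05n\le i\le0.95n$, couple $p_i$ with $q_{\lfloor g_s(i)\rfloor}$. The second index increases by 0, 1 or 2 at each step, so the skipped vertices can be included at cost 3. The remaining prefixes and suffixes are within distance 2 through $o$.

Now suppose every label $s$ has a defect $(s,a_s)$, and some coupling has cost below $K$. For each of its cells $(i,j)$ with $0.3n\le i\le0.7n$, choose a path of length below $K$ from $p_i$ to $q_j$. If consecutive cells have reduced words $w$ and $w'$, then (5) gives $|w(i)-w'(i)|\le4K+3$. By Lemma 9(2), all these cells have the same reduced word $w$. It is nonempty, because each path has an odd number of labelled edges.

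On any of these paths, consider the longest prefix whose word reduces to the empty word. It ends on $P$, at an index within $2K$ of $i$. The next edge is labelled and contributes the first-applied letter of $w$. So this letter is some $g_s$, the same for all the cells. For a cell with $i=a_s$, that edge has been deleted, a contradiction. ∎

**Lemma 11.** Every distance query can be answered with at most $K$ *probes* of the form "is $(s,a)$ a defect?".

*Proof.* Paths of length below $K$ through $o$ are unaffected by defects. So consider paths of length below $K$ that avoid $o$.

Suppose two successive labelled edges have the same label, with $r$ curve edges between them. Their outer endpoints lie on one curve, and their indices differ by at most $(1+1/K)(r+2)\le r+4$. We can replace this excursion by curve edges without increasing the length. Hence it suffices to consider paths whose words are already reduced.

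By (5) and Lemma 9(2), all such paths between two given vertices in the defect-free graph spell the same word. Apply (5) to their prefixes. The $t$-th labelled edge then has a fixed label, and the index of its endpoint on $P$ is within $2K$ of a fixed number. Since slots are $10K$ apart, at most one defect can delete such an edge. Probing these defects, at most one for each $t\le K$, determines the distance. ∎

### 6.3 Proof of Theorem 2

Draw a NO instance by giving each label one defect, at an independent uniformly random slot. Draw a YES instance from it by removing the defect of a uniformly random label $s^*$. Since $K>3\alpha$, Lemma 10 shows that an $\alpha$-approximation distinguishes these distributions with advantage at least $1/3$.

Fix the algorithm's random bits so as to retain this advantage, and simulate it by Lemma 11. Suppose the simulation makes at most $T$ probes, none repeated. Its runs on the two instances agree unless the NO run finds the defect of $s^*$. So the advantage is at most $1/D$ times the expected number of defects found in the NO run.

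At most $2T/m$ labels receive more than $m/2$ probes. Each of the first $m/2$ probes of a label succeeds with conditional probability at most $2/m$. The expected number of defects found is therefore at most $4T/m$, so $T\ge mD/12$.

The number of distance queries is at least
$$T/K=\Omega(nD/K^2)=\Omega\big(n^{1+1/(CK^2)}/K^2\big).\qquad∎$$

**Remark.** Embed the metric isometrically in $\ell_\infty$, and join consecutive vertices by segments. These have length 1, so the continuous and discrete distances differ by at most 2. Since $K-2>3\alpha$, the same bound holds for the continuous distance, for algorithms that access the curves through distances between vertices.
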